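# Which groups have only Busemann points?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster and Winchester gave a geometric criterion for every horofunction of a graph to be a Busemann point. For Cayley graphs we turn this criterion into algebraic classifications. A finitely generated group has the property for all integer-weighted word metrics if and only if it acts by ±1 on a free abelian normal subgroup of finite index. For linear, solvable, CAT(0) and acylindrically hyperbolic groups, the same classification holds with ordinary word metrics. If a single ordinary Cayley graph has the property, then the group is of type F∞. A virtually nilpotent group has such a Cayley graph if and only if it is virtually abelian.

## 1. Introduction

Throughout, G is a finitely generated group, and generating sets are finite and symmetric. A *weighted Cayley graph* is given by a generating set T and positive integer edge lengths w(s) = w(s⁻¹), s ∈ T. It is *ordinary* if w ≡ 1. We write d for the resulting metric on G, and |g| = d(e,g).

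A *horofunction* is a pointwise limit of functions d(·,cₙ) − d(e,cₙ) on G, with |cₙ| → ∞. It is a *Busemann point* if the cₙ can be chosen along a geodesic ray. The graph has **property (B)** if every horofunction is a Busemann point.

### Previous results

Answering a question of Rieffel for graphs, Webster and Winchester [WW] proved that (B) holds if and only if, for each pair a, b and all but finitely many c, some geodesics from a and from b to c share a tail. They noted that integer weights are allowed. The best results I know on which groups satisfy this condition are the following.

* Every ordinary Cayley graph has (B) if G is abelian (Develin [D]; also [WW]) or virtually cyclic (Ron-George and Yadin [RY]).
* For dihedral Artin groups, (B) depends on the generating set (Walsh [W]).
* (B) implies Cannon's almost convexity, and hence finite presentability (Salo [S], using [C]).
* (B) fails for every generating set of the Heisenberg group H₃(ℤ), which has uncountably many horofunctions but countably many Busemann points (Bodart and Tashiro [BT]). It also fails for the higher Heisenberg groups with suitably symmetric generating sets [S].

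### New results

Say that G is of **sign type** if it has a normal subgroup Λ ≅ ℤⁿ (n ≥ 0) of finite index on which every element of G acts, by conjugation, as +1 or −1. Abelian groups and virtually cyclic groups are of sign type.

**Theorem A.** For every finitely generated group G, the following are equivalent.

1. G is of sign type.
2. In every weighted Cayley graph of G, every infinite set of vertices has an infinite subset lying on one geodesic ray.
3. Every weighted Cayley graph of G has (B).
4. For some ε > 0, every weighted Cayley graph of G with max w ≤ (1+ε) min w has (B).

**Theorem B.** Suppose that G satisfies one of the following conditions:

* (a) some finite-index subgroup maps onto ℤ;
* (b) G has a finite-dimensional representation, over some field, with infinite image;
* (c) G acts isometrically on a CAT(0) space, with some element translating along an axis;
* (d) G acts isometrically on a geodesic Gromov hyperbolic space, with two loxodromic elements that have no common fixed point at infinity.

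Then every **ordinary** Cayley graph of G has (B) if and only if G is of sign type.

Thus the theorem for abelian groups already fails for the Klein bottle group, and every non-elementary hyperbolic group has an ordinary Cayley graph with a non-Busemann point.

The next two theorems need only one generating set. The first extends the almost convexity obstruction to all dimensions.

**Theorem C.** If an ordinary Cayley graph of G has (B), then the intersections of two balls in it are uniformly coarsely acyclic (as defined in §6), and G is of type F∞.

For example, the finitely presented Stallings–Bieri and Houghton groups have non-Busemann points for every generating set.

**Theorem D.** A virtually nilpotent group G has an ordinary Cayley graph with (B) if and only if it is virtually abelian.

Theorems B and D give a complete trichotomy for virtually nilpotent groups:

| G | generating sets with (B) |
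|---|---|
| of sign type | all |
| virtually abelian, not of sign type | some but not all |
| not virtually abelian | none |

I do not know whether ε = 0 is allowed in Theorem A for all groups. A counterexample would have to be of type F∞ and satisfy none of (a)–(d).

## 2. Merging geodesics, and the positive results

Write [a,c] = {z : d(a,z) + d(z,c) = d(a,c)}. We use the following form of the necessity half of the criterion in [WW].

**Lemma 1.** Suppose a weighted Cayley graph has (B). For each D there is M such that, whenever d(a,b) ≤ D and c ∈ G, some z ∈ [a,c] ∩ [b,c] is within distance M of both a and b.

*Proof.* Up to translation there are finitely many pairs a, b, so fix one. If there is no M, choose cₙ such that [a,cₙ] ∩ [b,cₙ] misses the n-ball about a. Then |cₙ| → ∞. After passing to a subsequence, cₙ has the same limit as a geodesic ray (γ_k).

Up to an additive constant, this limit is h(x) = lim (d(x,γ_k) − d(γ₀,γ_k)). The sequence consists of integers, is non-increasing and is bounded below, so it is eventually constant. Hence z = γ_k, for large k, satisfies

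h(a) − h(z) = d(a,z) and h(b) − h(z) = d(b,z).

This fixed z then lies in [a,cₙ] ∩ [b,cₙ] for all large n, a contradiction. ∎

The next argument combines Dickson's lemma with the familiar decomposition of words into loops in a finite quotient; compare [NS, BRY].

**Proposition 2.** In Theorem A, (1) ⇒ (2) ⇒ (3) ⇒ (4). Moreover, every virtually abelian G has an ordinary Cayley graph with (B).

*Proof.* The implications (2) ⇒ (3) ⇒ (4) are immediate. Let Λ be a free abelian normal subgroup of finite index k. Suppose there are finite sets F ⊂ G and U ⊂ Λ such that every g can be written as

g = f ∏_{u∈U} u^{n_u}, with f ∈ F, n_u ≥ 0 and |g| = |f| + Σ n_u|u|.  (∗)

By Dickson's lemma, any infinite set contains distinct g₁, g₂, … with the same f and with coordinatewise non-decreasing exponents. For i < j we get d(gᵢ,gⱼ) ≤ |gⱼ| − |gᵢ|, so equality holds. Thus the gᵢ lie on a geodesic ray. It remains to establish (∗) in the two situations.

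Suppose G acts on Λ by ±1, and take any weighted Cayley graph. Let F be the set of values of words with fewer than k letters. Let U be the set of elements of Λ represented by words with at most k letters. A geodesic word for g with at least k letters has the form αλβ, where λ is nonempty and represents an element of U. Then g = (αβ)λ^{±1} and |αβ| + |λ^{±1}| ≤ |g|, so equality holds. Induction on |g| gives (∗).

Now let the action on Λ be arbitrary. Fix a generating set S. Let U be the finite set of all conjugates of nontrivial elements of Λ of S-length at most k, and use the ordinary Cayley graph of S ∪ U. Choose a geodesic word for g with the fewest letters outside U. Since U is invariant under conjugation, we may move all U-letters to the right. The remaining prefix has fewer than k letters, since otherwise a nonempty subword of it could be deleted or replaced by one U-letter. This gives (∗). ∎

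## 3. Axial elements

A *length* on G is a subadditive function L: G → [0,∞) with L(e) = 0 and L(g⁻¹) = L(g). It need not be proper. Put L(x,y) = L(x⁻¹y).

Call t ∈ G **axial** if L(tⁿ) = τ|n| + O(1) for some length L and some τ > 0. Call t **virtually normal** if ⟨tᵐ⟩ is normal in G for some m ≥ 1.

**Proposition 3.** If every ordinary Cayley graph of G has (B), then every axial element of G, or of a quotient of G, is virtually normal in that group.

*Proof.* An axial element of a quotient lifts to an axial element of G, so it suffices to treat G. Fix a generating set S and put δ = 1/10. After replacing t by a power and rescaling L, we have

|L(tⁿ) − |n|| ≤ δ for all n, and L(s) ≤ δ for all s ∈ S.

It suffices to show that each y ∈ S satisfies y⁻¹tᵐy = t^{±m} for some m ≥ 1. We may assume y ∉ ⟨t⟩.

Use the generating set T = S ∪ {t^{±3}, (ty)^{±1}}. (Adjoining a generator to create a geodesic line is also used in [RY].) Call the letters other than t^{±3} *special*. Put cₙ = t^{3n}y. The words (t³)ⁿy and (t³)ⁿ(ty) show that cₙ is within distance n+1 of both e and t⁻¹.

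Suppose a geodesic from e or t⁻¹ to cₙ has j special letters. Its other letters form at most j+1 runs, so

3n − 2δ ≤ 3(n+1−j) + (j+1)δ + j(1+2δ).

This says 1.7j ≤ 3.3. Hence j ≤ 1.

By Lemma 1 there is a bounded sequence zₙ ∈ [e,cₙ] ∩ [t⁻¹,cₙ]. The cosets ⟨t³⟩ and t⁻¹⟨t³⟩ are disjoint, so one of the two geodesics through zₙ uses its special letter before reaching zₙ. Therefore zₙ⁻¹cₙ ∈ ⟨t³⟩.

Choose n < n′ with zₙ = z_{n′}, and put m = 3(n′−n). Then y⁻¹tᵐy = cₙ⁻¹c_{n′} = t^{m′} for some m′. Applying L to high powers gives |m′| = m. ∎

**Lemma 4.** Let Λ be a free abelian normal subgroup of finite index in a finitely generated group Q. Suppose every axial element of Q is virtually normal. Then Q acts on Λ by ±1. If Λ ≠ 0, then Q also acts isometrically on ℤ, with some element acting as a nonzero translation.

*Proof.* Write Λ additively and conjugation as g·λ. Choose coset representatives R, and write each g as λ(g)r with λ(g) ∈ Λ and r ∈ R. The map b(g) = Σ_{r∈R} λ(gr) satisfies

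b(gg′) = b(g) + g·b(g′), and b(λ) = |R|λ for λ ∈ Λ.

For a Q-invariant Euclidean norm on Λ⊗ℝ, the function ‖b(g)‖ is a length. So every nonzero λ ∈ Λ is axial, and therefore g·λ = ±λ for all g. A group is not the union of two proper subgroups, so the sign χ(g) does not depend on λ.

For a nonzero homomorphism f: Λ → ℤ, the required action is g·n = χ(g)n + f(b(g)). ∎

## 4. Proof of Theorem A and Theorem B(a)

In this section assume one of the following hypotheses.

* **(H1)** Condition (4) of Theorem A holds.
* **(H2)** Every ordinary Cayley graph of G has (B), and a finite-index subgroup maps onto ℤ.

We must show that G is of sign type. Proposition 3 applies under either hypothesis.

Let G₀ be the intersection of all subgroups of index at most 2. It has finite index, and its centre C is normal in G. If t is axial, some ⟨tᵐ⟩ is an infinite cyclic normal subgroup. Its centralizer has index at most 2, so t^{2m} ∈ C. Thus

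*every axial element has a positive power in C.*  (∗∗)

If G/C is finite, then G is virtually abelian and Lemma 4 finishes the proof. So suppose that G/C is infinite. We will contradict (∗∗).

Fix a generating set S, and let ℓ(g) be the word length of the image of g in G/C. Then ℓ is a length on G. Call a finite word over S *tight* if ℓ of its value equals its number of letters. An infinite word is tight if all its prefixes are. Subwords and inverses of finite tight words are tight.

König's lemma gives an infinite tight word. The orbit closure of any such word under the shift contains a minimal subshift. Its elements are tight and *uniformly recurrent*: each subword recurs with bounded gaps.

**Proposition 5.** Let ξ be a uniformly recurrent infinite tight word containing a subword pq, with p and q nonempty. Then some infinite concatenation of copies of q and p⁻¹ is tight.

*Proof.* Let γₙ be the value of the first n letters of ξ, and put

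h(x) = lim (ℓ(x,γₙ) − n).

The sequence is non-increasing and eventually constant, and h is 1-Lipschitz for ℓ. It suffices to prove that for every x ∈ G,

h(xf) ≤ h(x) − ℓ(f) for some f ∈ {q, p⁻¹}.  (1)

Indeed, iterating (1) gives a concatenation along which h drops by at least the number of letters read. Such a word is tight. Fix x.

**Step 1: two tracks along ξ.** Call n a *cut* if there is an occurrence of pq in ξ whose p ends at the n-th letter. Choose cuts m₀ < m₁ so large that ℓ(x,γₙ) = h(x) + n for all n ≥ m₀. Put D = m₁ − m₀ + 1, so that D does not divide m₁ − m₀.

Let H be a normal subgroup of finite index, to be specified in Step 2. Let J be the set of j ≥ 0 such that D divides j, γⱼ ∈ H, and the first m₁ + ℓ(q) letters of ξ recur immediately after the j-th letter.

The set J has bounded gaps. To see this, let X be the minimal subshift generated by ξ, and let F = G/H × ℤ/D. Consider the map

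(η,f) ↦ (shift of η, f·(η₁H,1))

on X × F. It commutes with left multiplication by F. Any minimal subset projects onto X, so its F-translates cover X × F. Hence the point (ξ,e) lies in a minimal set, and returns to each of its neighbourhoods with bounded gaps.

Let E bound the gaps of J. Given N ≥ ℓ(p) + ℓ(q), choose 0 = j₀ < j₁ < ⋯ in J with N ≤ j_{i+1} − jᵢ ≤ N + E. For ν ∈ {0,1} and i ≥ 1, put

v_{i,ν} = γ_{jᵢ+m_ν} = γ_{jᵢ}γ_{m_ν},  r_{i,ν} = v_{i,ν}⁻¹v_{i+1,ν},  σ_ν = x⁻¹v_{1,ν}.

Let A be the finite set of all r_{i,ν} and their inverses. By construction:

* Each r ∈ A lies in H, satisfies ℓ(r) ∈ Dℤ ∩ [N,N+E], and is represented by a tight word beginning with q or p⁻¹.
* The element u = v_{i,0}⁻¹v_{i,1} does not depend on i.
* N ≤ ℓ(σ_ν) ≤ N + O(1), with a constant independent of N.
* ℓ(x,v_{i,ν}) = h(x) + jᵢ + m_ν = ℓ(σ_ν) + Σ_{1≤k<i} ℓ(r_{k,ν}).

**Step 2: a Cayley graph adapted to the tracks.** We construct a Cayley graph with (B), a subset Â of its generators, and points c_{i,ν}, with these properties:

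* (i) Â ⊂ AC and c_{i,ν} ∈ v_{i,ν}C.
* (ii) d(c_{i,0},c_{i,1}) is bounded independently of i.
* (iii) On every geodesic from x to c_{i,ν}, the ℓ-lengths of the letters add up to ℓ(x,c_{i,ν}), and at most one letter is outside Â.

*Under (H1).* Take H = G, Â = A and c_{i,ν} = v_{i,ν}. Use T = A ∪ {σ₀^{±1},σ₁^{±1}} ∪ S, with weights

w(g) = 2ℓ(g) on A,  w(g) = 2 max(ℓ(g),N) + 1 on T∖A.

All weights are 2N + O(1), so the graph has (B) when N is large. Properties (i) and (ii) are clear.

The path σ_ν r_{1,ν} ⋯ r_{i−1,ν} has weight at most 2ℓ(x,c_{i,ν}) + 1. The weight of any path is at least twice the sum of the ℓ-lengths of its letters, plus the number of its letters outside A. This proves (iii).

*Under (H2).* Here we simulate the weights by padding with a normal cyclic subgroup.

Take a finite-index normal subgroup G₁ with infinite abelianization. The quotient of G by the kernel of G₁ → G₁^{ab}/torsion is infinite and virtually abelian. By Proposition 3 and Lemma 4, G acts isometrically on ℤ, with some t acting as translation by τ > 0. This t is axial. After passing to a power, ⟨t⟩ is normal and contained in C.

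Let H consist of the elements acting as translations by multiples of τ, and fix any admissible N. Define lengths

L₀(g) = |g·0|/τ and L = 2ℓ + L₀.

Let W be an integer larger than 2 + 2ℓ(g) for all g ∈ A ∪ {σ₀,σ₁}, and larger than 1 + L(s) for all s ∈ S. For r ∈ A, the coset r⟨t⟩ contains exactly two elements with L = W, and they translate in opposite directions. Let Â be the set of all these elements. It is symmetric. Choose s_ν ∈ σ_ν⟨t⟩ with

s_ν·0 > 0 and W − 2 < L(s_ν) ≤ W − 1.

Use the ordinary Cayley graph of T = Â ∪ {s₀^{±1},s₁^{±1}} ∪ S.

Put c_{1,ν} = xs_ν. Obtain c_{i+1,ν} from c_{i,ν} by multiplying on the right by that element of Â ∩ r_{i,ν}⟨t⟩ which increases the integer (x⁻¹c_{i,ν})·0. Then (i) holds. Both ℓ and L₀ add up along this path, so

d(x,c_{i,ν}) ≤ i and L(x,c_{i,ν}) = L(s_ν) + (i−1)W > iW − 2.  (2)

Suppose a geodesic from x to c_{i,ν} has k letters outside Â, and the ℓ-lengths of its letters add up to ℓ(x,c_{i,ν}) + k′. The sum of the L-lengths of its letters is at most iW − k and at least L(x,c_{i,ν}) + 2k′. By (2), k + 2k′ < 2, which proves (iii).

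Both integers (x⁻¹c_{i,ν})·0 are positive, so (2) also gives

L₀(c_{i,0},c_{i,1}) = |L(s₀) − L(s₁) + 2(m₁−m₀)|.

This is independent of i. Since c_{i,0}⁻¹c_{i,1} ∈ u⟨t⟩, it takes only finitely many values. This proves (ii).

**Step 3: merging.** By (ii) and Lemma 1, there is z ∈ [x,c_{i,0}] ∩ [x,c_{i,1}] at bounded distance from c_{i,0}. Fix i so large that z ≠ x. Choose a geodesic from x to z, and extend it to geodesics ending at c_{i,0} and at c_{i,1}.

By (iii), the sums of the ℓ-lengths of the letters on the two extensions differ by m₁ − m₀. This is not a multiple of D, so one of the extensions contains a letter outside Â. By (iii) again, every letter between x and z lies in Â.

The first of these letters agrees modulo C with some r ∈ A. With n = jᵢ + m₀, properties (i) and (iii) give

ℓ(xr,γₙ) = ℓ(x,γₙ) − ℓ(r).

A tight word for r begins with some f ∈ {q,p⁻¹}. Therefore

h(xf) ≤ ℓ(xf,γₙ) − n ≤ ℓ(r) − ℓ(f) + ℓ(xr,γₙ) − n = h(x) − ℓ(f).

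This is (1). ∎

**End of the proof.** Apply Proposition 5 with p and q single letters. We obtain an infinite tight word in at most two letters, and hence a uniformly recurrent one.

Every word of length four in two letters contains a nonempty square pp. Apply Proposition 5 again, now with q = p. Some infinite concatenation of p and p⁻¹ is tight. It contains neither pp⁻¹ nor p⁻¹p, so ℓ(pⁿ) = nℓ(p) > 0 for all n ≥ 1.

Thus p represents an axial element with no positive power in C, contradicting (∗∗). Together with Proposition 2, this proves Theorem A and Theorem B(a). ∎

## 5. The remaining cases of Theorem B

Assume every ordinary Cayley graph of G has (B). In each case we either reduce to (a) or contradict Proposition 3.

**(b)** Let Γ be an infinite linear quotient of G. If Γ is virtually solvable, then a finite-index subgroup maps onto ℤ, and (a) applies.

Otherwise, take the Zariski closure over an algebraically closed field and divide by its solvable radical. We may then assume that Γ is Zariski dense in a linear algebraic group whose identity component is nontrivial and semisimple.

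The group Γ contains a semisimple element t of infinite order. In characteristic 0, Selberg's lemma gives a torsion-free finite-index subgroup that is dense in the identity component. It contains a nontrivial semisimple element, because these elements contain a nonempty open subset of that component. In characteristic p, there is an element of infinite order, since finitely generated linear torsion groups are finite. A suitable p-power of it is semisimple.

Some eigenvalue λ of t is not a root of unity. By [T, Lemma 4.1], any finitely generated field containing λ has an absolute value with |λ| ≠ 1. Apply this to the field generated by the entries of Γ and the eigenvalues of t. Use the sup norm in an eigenbasis of t, and put

L(g) = max(log‖g‖, log‖g⁻¹‖).

This is a length with L(tⁿ) = |n|L(t) and L(t) > 0, so t is axial. By Proposition 3, some ⟨tᵐ⟩ is normal in Γ. The identity component of its Zariski closure is then a nontrivial connected abelian normal subgroup, contradicting semisimplicity.

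**(c)** An element t translating along an axis is axial, so some ⟨tᵐ⟩ is normal. Its centralizer has index at most 2. This centralizer preserves the splitting Min(tᵐ) = Y × ℝ and acts on ℝ by translations [BH, II.6.8]. It is finitely generated and tᵐ translates nontrivially, so it maps onto ℤ. Thus (a) applies.

**(d)** Let t and t′ be the two loxodromic elements, and let o be a base point. The orbit of t is a quasi-geodesic. By the Morse lemma, the distance from o to tⁿo is additive in n ≥ 0 up to a bounded error. So t is axial, and some ⟨tᵐ⟩ is normal. Then t′ preserves the pair of fixed points of t at infinity. Hence t′² fixes them, contrary to the hypothesis. ∎

## 6. Proof of Theorem C

Fix an ordinary Cayley graph with (B).

A *k-simplex* in a metric space is an ordered (k+1)-tuple of points. Chains are finite and have coefficients in ℤ or 𝔽₂. The chain complex is augmented, so a 0-cycle has coefficient sum zero. The *mesh* of a chain is the largest diameter of its simplices. Every cycle is the boundary of its cone from any point.

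A family of metric spaces is **uniformly coarsely acyclic** if for all k ≥ 0 and R there is Φ_k(R) with the following property: in each member of the family, every k-cycle of mesh at most R bounds a chain of mesh at most Φ_k(R).

Give G × ℤ the maximum metric, and call the second coordinate the *level*. Define a partial order by

(x,i) ≤ (y,j) if and only if d(x,y) ≤ j − i.

The distance between comparable points is the difference of their levels. Write I(o,v) = {z : o ≤ z ≤ v}. If o ≤ v, this interval meets every level between those of o and v. A *star with centre o* is a union of intervals I(o,v) with v ≥ o.

**Lemma 6.** For each D there is D′ with the following property. If V is a nonempty set of points ≥ o of diameter at most D, then some z ≥ o lies below, and within distance D′ of, every point of V.

*Proof.* The cardinality of V is bounded in terms of D, so by iteration it suffices to treat two points (a,i) and (b,j). Write o = (c,k), and take z₀ ∈ [a,c] ∩ [b,c] from Lemma 1. Put

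z = (z₀, min(i − d(a,z₀), j − d(b,z₀))).

Then z is below both points and within M + D of them. Also i − d(a,z₀) ≥ k + d(c,z₀), and likewise for b. So z ≥ o. ∎

**Lemma 7.** The stars are uniformly coarsely acyclic.

*Proof.* As in Rips's contraction argument for hyperbolic groups, we push cycles towards the centre. Use induction on k, and suppose that Φ₀, …, Φ_{k−1} exist. Put r₀ = 0 and r_j = Φ_{j−1}(r_{j−1}) for 1 ≤ j ≤ k. We may assume R ≥ r₀, …, r_k. Below, "bounded" means bounded in terms of k and R.

Let Y be a star with centre o. Put f(o) = o. For every other v ∈ Y, choose f(v) ∈ I(o,v) one level below v. We extend f to a chain map on the simplices σ in Y of dimension j ≤ k and diameter at most R, so that:

* f(σ) has mesh at most r_j;
* f(σ) is supported in ⋃_{v∈σ} I(o,f(v)), within bounded distance of σ.

Suppose this has been done below dimension j. The cycle f(∂σ) has mesh at most r_{j−1}, and its support V has bounded diameter. If the cycle is zero, put f(σ) = 0. Otherwise take z from Lemma 6. The set ⋃_{v∈V} I(z,v) is a star of bounded diameter contained in ⋃_{v∈σ} I(o,f(v)). By induction, f(∂σ) bounds a chain of mesh at most r_j in this star. Call that chain f(σ).

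Next define a chain homotopy Ψ by induction on dimension, with Ψ = 0 in degree −1. Let Ψ(σ) be the cone, from a vertex of σ, over the cycle σ − f(σ) − Ψ(∂σ). It is supported in Y within bounded distance of σ, so it has bounded mesh.

Let α be a k-cycle in Y of mesh at most R. All the iterates fⁱα also have mesh at most R, and

α − fⁿα = ∂ Σ_{i<n} Ψ(fⁱα).

The chain on the right has bounded mesh, independently of n. Each application of f lowers the top level of the support, until the support is contained in {o}. A cycle supported in {o} bounds a chain of mesh zero. ∎

**Lemma 8.** The sets B(x,m) ∩ B(y,m′) in G are uniformly coarsely acyclic.

*Proof.* We may take m and m′ to be non-negative integers. Put o = (x,−m), o′ = (y,m′) and I = I(o,o′). The given intersection is level 0 of I. Let I₋ and I₊ be the parts of I at levels ≤ 0 and ≥ 0. Both I and I₋ are stars, and I₊ becomes a star when the levels are reversed.

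Let α be a k-cycle of mesh at most R in level 0 of I. By Lemma 7 there are chains β₋ in I₋, β₊ in I₊ and η in I with

∂β₋ = ∂β₊ = α and ∂η = β₋ − β₊.

Their meshes are at most some R′ depending only on k and R. Let η₋ be the part of η formed by the simplices contained in I₋, and put

β = β₋ − ∂η₋ = β₊ + ∂(η − η₋).

Then ∂β = α. The two expressions show that β is supported in I, at levels between −R′ and 0. Replace each vertex v of β by a point of I(v,o′) at level 0. This fixes α and gives a filling in level 0 of I of mesh at most 3R′. ∎

Every cycle in G lies in a ball, so G itself is coarsely acyclic. Filter the contractible complex of all tuples in G by diameter. The group acts freely, with finitely many orbits of cells in each dimension at each stage. We have shown that the reduced homology of each stage, in each degree, vanishes in some later stage. By Brown's criterion [Br], G is of type FP∞.

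By Lemma 1, two points of a sphere at distance at most 2 are joined, inside the corresponding ball, by a path of bounded length. This is almost convexity, so G is finitely presented [C]. A finitely presented group of type FP∞ is of type F∞. This proves Theorem C. ∎

## 7. Proof of Theorem D

One direction is in Proposition 2. For the other, fix an ordinary Cayley graph with (B) of a virtually nilpotent group G. We may assume G is infinite. Let N be a torsion-free nilpotent subgroup of finite index.

**Proposition 9.** There is K such that |z²| ≥ 2|z| − K for every z in the centre of N.

An inequality of this form was proved by Burago [Bu] for ℤⁿ-periodic metrics, also by a topological argument.

*Proof.* All constants below are independent of z. Choose κ such that every x ∈ G can be written as x = x̄r with x̄ ∈ N and |r| ≤ κ, and fix such decompositions. Since x⁻¹zx = r⁻¹zr, we have

d(x,zx) ≥ |z| − 2κ and d(z⁻¹x,zx) ≤ |z²| + 2κ.

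Put

Y_m(x) = B(zx,m) ∩ B(z⁻¹x,m) and P_m = {(x,y) ∈ G² : y ∈ Y_m(x)},

and give G² the maximum metric. These sets have three properties:

* Every Y_m(x) is nonempty when m ≥ m₀ := ⌈|z²|/2⌉ + κ.
* Y_m(x) ⊂ Y_{m+d(x,x′)}(x′).
* P_m is invariant under the swap ι(x,y) = (y,x), because it is defined by d(y,zx) ≤ m and d(x,zy) ≤ m.

Use coefficients in 𝔽₂.

**Claim.** For all k and R there is R′ such that, for all m ≥ m₀, every k-cycle α of mesh at most R in P_m bounds a chain of mesh at most R′ in P_{m+R′}.

Let π be the first projection. Since G is coarsely acyclic, πα = ∂β for a chain β in G of mesh at most r, where r ≥ R depends only on k and R. For a simplex σ in G of diameter at most r, put

E_j(σ) = {(x,y) : x ∈ σ, and y ∈ Y_{m+jr}(x′) for some x′ ∈ σ}.

These sets are nonempty and increase with σ and with j. Also E_j(σ) ⊂ P_{m+(j+1)r}.

A cycle of bounded dimension and mesh in E_j(σ) bounds a chain of bounded mesh in E_{j+1}(σ). Indeed, the prism homotopy moves all first coordinates to a single vertex x₀ of σ. All second coordinates lie in Y_{m+(j+1)r}(x₀), where Lemma 8 applies.

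Using these fillings and induction on dimension, we construct two maps whose values have bounded mesh.

* An augmentation-preserving chain map s on the simplices σ in G of diameter at most r and dimension j ≤ k+1, with s(σ) supported in E_j(σ). For j ≥ 1 we fill the cycle s(∂σ), which lies in E_{j−1}(σ).
* A chain homotopy Ψ on the simplices θ in P_m of diameter at most R and dimension j ≤ k, with Ψ(θ) supported in E_{j+1}(πθ). Here we fill the cycle θ − sπθ − Ψ∂θ, which lies in E_j(πθ).

Then α = ∂(Ψα + sβ), which proves the claim.

Let X be the Mal'cev completion of N. It is a Lie group homeomorphic to some ℝⁿ, and it contains N as a discrete subgroup. Let α₀ be a point of P_{m₀}. Since (1+ι)² = 0, the claim gives chains α₁, …, αₙ with

∂α_j = (1+ι)α_{j−1}.

They lie in P_{m₀+K₁} and have mesh at most K₁, for a constant K₁.

Since X is contractible, we can assign to each tuple in N a singular simplex in X with those vertices, N-equivariantly and compatibly with faces. Tuples of bounded dimension and diameter form finitely many orbits. Their singular simplices therefore have bounded diameter for a left-invariant Riemannian metric on X. Applying x ↦ x̄ and then this assignment in both coordinates gives a chain map from the chains in G² to the singular chains in X × X. It commutes with the swap.

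We show that the image of some simplex of some α_j meets the diagonal. This is the homological Borsuk–Ulam argument [Wa]. Suppose not. Identify X with ℝⁿ and compose with (x,y) ↦ (x−y)/‖x−y‖. We obtain singular chains a₀, …, aₙ on Sⁿ⁻¹, with a₀ a point and ∂a_j = (1+ι)a_{j−1}, where ι is now the antipodal map.

Their projections ā_j to ℝPⁿ⁻¹ are cycles in the unaugmented complex. The connecting map of the transfer sequence of the double cover sends [ā_j] to [ā_{j−1}]. As [ā₀] ≠ 0, we get [āₙ] ≠ 0 in Hₙ(ℝPⁿ⁻¹;𝔽₂) = 0, a contradiction.

So some simplex meets the diagonal. For a vertex (x,y) of that simplex, x̄ and ȳ are at bounded distance in X. Since N is discrete, d(x,y) ≤ K₂ for a constant K₂. Also (x,y) ∈ P_{m₀+K₁}. Hence

|z| − 2κ ≤ d(x,zx) ≤ K₂ + K₁ + ⌈|z²|/2⌉ + κ,

which proves the proposition. ∎

Suppose now that N is not abelian. A nontrivial element z of the last nontrivial term of its lower central series is central in N, has infinite order, and satisfies |zᵏ| = o(k). Replace z by a power with |z| > K. Iterating Proposition 9 gives

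|z^{2^j}| − K ≥ 2^j(|z| − K) for all j,

contradicting |zᵏ| = o(k). So N is abelian, which proves Theorem D. ∎
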